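\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Lie}{\mathcal L}

\title[Almost K\"ahler metrics of negative scalar curvature]
{A short proof that symplectic manifolds have\\
almost K\"ahler metrics of negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Kim proved that every closed symplectic four-manifold has a compatible
metric of negative scalar curvature. We give a short elementary proof, valid
in every dimension $2n\ge4$. For any compatible metric and any bump function
$a$ on a coordinate ball, one explicit formula gives a compatible metric whose
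scalar curvature is lower by $a^2$, up to an arbitrarily small error. We apply
it once in each chart of a finite atlas. The same formula shows that the space
of compatible metrics of negative scalar curvature is contractible.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ on a symplectic manifold $(M^{2n},\omega)$ is
\emph{compatible} with $\omega$, or \emph{almost K\"ahler}, if
$\omega=g(J\cdot,\cdot)$ for an almost complex structure $J$. Equivalently,
$g$ has local orthonormal coframes in which
$\omega=\theta_1\wedge\theta_2+\dots+\theta_{2n-1}\wedge\theta_{2n}$.
Compatible metrics always exist \cite{MS}, and they all have volume form
$\omega^n/n!$. We write $s(g)$ for the Riemannian scalar curvature. Metrics
are smooth and manifolds have no boundary.

\begin{theorem}[Kim]\label{main}
Every closed symplectic manifold $(M,\omega)$ of dimension $2n\ge4$ has an
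$\omega$-compatible metric whose scalar curvature is everywhere negative.
\end{theorem}

\subsection*{Previous work}
In dimension four this is the main theorem of \cite{K1}. The proof there
follows Lohkamp's scheme \cite{L94}. It builds an almost K\"ahler ``island''
metric on $\mathbb R^4$ (see also \cite{KK}), rescales $M$, and implants many
islands along a Besicovitch covering. It then spreads their negative curvature
by radial deformations. This requires injectivity radius bounds and uniform
higher-order estimates for exponential maps, distance functions and adapted
coframes.

Kim \cite{K2} later treated all dimensions $2n\ge4$, including complete metrics
on open manifolds and a relative version, again by an argument of Lohkamp type.
(For \cite{K2} I rely on the account in \cite[\S1 and \S5]{KS}.) These are the
only proofs I know. LeBrun \cite{LeB} made the \emph{total} scalar curvature
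arbitrarily negative by $C^0$-small compatible perturbations, which does not
give a pointwise sign.

For unconstrained Riemannian metrics, Lohkamp \cite{L99} showed that a
$C^0$-small perturbation can lower the scalar curvature by an almost prescribed
amount. Aliouane, Rifford and Theilli\`ere \cite{ART} reproved this using an
oscillation of frequency $\lambda$ and amplitude $\lambda^{-1}$, together with
a corrector of amplitude $\lambda^{-2}$. Wan \cite[\S3]{W} gave a compactly
supported, parametric form of their construction and applied it chart by chart.
In these constructions the corrector acts by changing the volume form, so they
do not preserve compatibility with $\omega$.

\subsection*{What is new}
The main contribution is the proof of Theorem~\ref{main} in
Section~\ref{proof}. It uses no islands, surgery, rescaling, covering lemma,
distance functions or Darboux coordinates, and no estimate has to be uniform
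from one step to the next. Its only curvature inputs are the Gauss equation and
the formula for the variation of mean curvature.

The two-scale oscillation is the idea of \cite{ART}. Stretching a vector $X$
while shrinking $JX$ by the same factor is the deformation used in \cite{K1}.
The new point is how they fit together. Take a family of hypersurfaces with
unit normal $\nu$. We put the oscillation in a complex line tangent to the
hypersurfaces, and the corrector in the complex line spanned by $\nu$ and
$J\nu$. Compatibility is then automatic. Moreover, since the volume form is
fixed, the oscillation drops out of the mean curvature exactly, and the
curvature computation takes a few lines.

Section~\ref{more} is not needed for Theorem~\ref{main}. It recovers the
complete and relative versions from \cite{K2}, and proves two statements that
are new to my knowledge. One is an almost K\"ahler analogue of Lohkamp's
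almost-prescription theorem (Theorem~\ref{presc}). The other is the
contractibility of the space of metrics in Theorem~\ref{main}
(Theorem~\ref{contr}), which was asked about in \cite[Remark~4]{K1}.

\section{The proof}\label{proof}

Let $t$ be a function without critical points on a Riemannian manifold $(U,g)$,
and let $T\Sigma=\ker dt$ be the tangent bundle of its level sets. Put
\[
N=\frac1{|dt|},\qquad \nu=N\grad t,\qquad \gamma=g|_{T\Sigma},\qquad
K=\tfrac12(\Lie_\nu g)|_{T\Sigma},\qquad H=\tr_\gamma K=\dv\nu .
\]
Thus $\nu,\gamma,K,H$ are the unit normal, induced metric, second fundamental
form and mean curvature of the level sets, and $\nu t=1/N$. The flow of $N\nu$
moves level sets to level sets. The Gauss equation and the variation of mean
curvature along this flow (see e.g.\ \cite{HP}) read
\[
s(g)=s(\gamma)+2\Ric(\nu,\nu)-H^2+|K|^2,\qquad
N\,\nu H=-\Delta_\gamma N-\bigl(\Ric(\nu,\nu)+|K|^2\bigr)N,
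\]
where $\Delta=\dv\grad$. Eliminating $\Ric(\nu,\nu)$ gives the classical
identity
\begin{equation}\label{slice}
s(g)=s(\gamma)-2N^{-1}\Delta_\gamma N-2\,\nu H-H^2-|K|^2 .
\end{equation}

By a \emph{coordinate ball} we mean an open subset of $M$ diffeomorphic to an
open ball. It need not be small.

\begin{lemma}
Let $g$ be a compatible metric on $(M^{2n},\omega)$, $n\ge2$. Let $U$ be a
coordinate ball and $a\in C_c^\infty(U)$. Then there are compatible metrics
$\tilde g_\lambda$, $\lambda\ge1$, equal to $g$ wherever $a=0$, such that
\[
\tilde g_\lambda\to g\quad\text{and}\quad s(\tilde g_\lambda)\to s(g)-a^2
\qquad\text{uniformly on $M$ as }\lambda\to\infty .
\]
\end{lemma}

\begin{proof}
Let $(t,y_2,\dots,y_{2n})$ be coordinates on $U$, and use the notation above.
Since $U$ is contractible, the Hermitian bundle $\{\nu,J\nu\}^\perp$ is
trivial. So $e_1=\nu$ extends to an orthonormal frame $e_1,\dots,e_{2n}$ on $U$
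with $e_{2i}=Je_{2i-1}$. The dual coframe satisfies $\theta_1=N\,dt$ and
$\omega=\sum\theta_{2i-1}\wedge\theta_{2i}$. Put $b=K(e_3,e_3)-K(e_4,e_4)$ and
\[
u=\frac{Na}{\lambda}\sin\lambda t,\qquad
v=\frac{N^2}{\lambda^2}\Bigl(ab\cos\lambda t+\frac{a^2}{8}\cos2\lambda t\Bigr).
\]
Define $\tilde g=\tilde g_\lambda$ by
\begin{equation}\label{metric}
\tilde g=e^{-2v}\theta_1^2+e^{2v}\theta_2^2+e^{2u}\theta_3^2+e^{-2u}\theta_4^2
+\sum_{i>4}\theta_i^2 .
\end{equation}
This rescaling of the coframe preserves $\theta_1\wedge\theta_2$ and
$\theta_3\wedge\theta_4$, so $\tilde g$ is compatible. It equals $g$ wherever
$a=0$, so it extends smoothly by $g$ to $M$. It remains to work on the compact
set $\supp a$.

Write $A\approx B$ if $|A-B|\le C/\lambda$ on $\supp a$, with $C$ independent
of $\lambda$. Differentiating in $y$ produces no factor of $\lambda$. Hence
$u$, $v$ and their first and second $y$-derivatives are all $\approx0$. In
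particular $\tilde g\approx g$. Since $\nu t=1/N$, we also have
\begin{equation}\label{der}
\nu u\approx a\cos\lambda t,\qquad \nu v\approx0,\qquad
\nu\nu v\approx-ab\cos\lambda t-\tfrac12a^2\cos2\lambda t .
\end{equation}
We now apply \eqref{slice} to $\tilde g$ and the same function $t$. By
\eqref{metric}, $\tilde N=e^{-v}N$ and $\tilde\nu=e^v\nu$.

\smallskip
\emph{Intrinsic terms.} The first two terms of \eqref{slice} are smooth
functions of $N$, the coefficients of $\gamma$, and their first and second
$y$-derivatives. Therefore
\[
s(\tilde\gamma)-2\tilde N^{-1}\Delta_{\tilde\gamma}\tilde N
\approx s(\gamma)-2N^{-1}\Delta_\gamma N .
\]

\emph{Mean curvature.} The metrics $g$ and $\tilde g$ have the same volume
form, hence the same divergence. So
$\tilde H=\dv(e^v\nu)=e^v(H+\nu v)$. This gives $\tilde H^2\approx H^2$ and
\[
\tilde\nu\tilde H=e^{2v}\bigl(\nu H+\nu\nu v+(\nu v)(H+\nu v)\bigr)
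\approx\nu H+\nu\nu v .
\]

\emph{Second fundamental form.} Since $\nu$ is $\tilde g$-orthogonal to
$T\Sigma$, we have $\tilde K=\frac12e^v(\Lie_\nu\tilde g)|_{T\Sigma}$. Apply
the Leibniz rule to \eqref{metric}. As $u,v,\nu v\approx0$ and $\nu u$ is
bounded, we get $\tilde K\approx K+(\nu u)(\theta_3^2-\theta_4^2)$. This tensor
is bounded and $\tilde\gamma\approx\gamma$, so
\[
|\tilde K|^2_{\tilde\gamma}\approx|K|^2_\gamma+2b\,\nu u+2(\nu u)^2 .
\]

Substituting these into \eqref{slice} and using \eqref{der}, we find
\[
s(\tilde g)-s(g)\approx-2\,\nu\nu v-2b\,\nu u-2(\nu u)^2
\approx a^2\cos2\lambda t-2a^2\cos^2\lambda t=-a^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g_0$ be any compatible metric. By compactness there are coordinate balls
$U_1,\dots,U_m$ and functions $a_k\in C_c^\infty(U_k)$ with no common zero on
$M$. Multiply them by a large constant so that $\sum a_k^2>s(g_0)+1$. For
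$k=1,\dots,m$ in turn, the Lemma applied to $g_{k-1}$ and $a_k$ gives a
compatible metric $g_k$ with $s(g_k)<s(g_{k-1})-a_k^2+1/m$ on $M$. Then
\[
s(g_m)<s(g_0)-\sum_k a_k^2+1<0 .\qedhere
\]
\end{proof}

\section{Further consequences of the Lemma}\label{more}

\begin{theorem}\label{presc}
Let $g$ be a compatible metric on a symplectic manifold $(M,\omega)$ of
dimension at least $4$, compact or not. Let $a\in C^\infty(M)$, and let
$\varepsilon$ be a positive continuous function on $M$. Then there is a
compatible metric $\tilde g$, equal to $g$ wherever $a=0$, such that
\[
|\tilde g-g|_g<\varepsilon\qquad\text{and}\qquad
|s(\tilde g)-s(g)+a^2|<\varepsilon .
\]
In particular, every smooth function $f<s(g)$ is a uniform limit of scalar
curvatures of compatible metrics that converge uniformly to $g$.
\end{theorem}

\begin{proof}
Take a locally finite cover by coordinate balls $U_1,U_2,\dots$ and functions
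$\rho_k\in C_c^\infty(U_k)$ with $\sum\rho_k^2=1$. Starting from $g_0=g$, apply
the Lemma to $g_{k-1}$ and $a\rho_k$. Since $\supp\rho_k$ is compact, a large
$\lambda$ gives $g_k$ with
\[
|g_k-g_{k-1}|_g<2^{-k}\varepsilon,\qquad
|s(g_k)-s(g_{k-1})+a^2\rho_k^2|<2^{-k}\varepsilon .
\]
On each compact set only finitely many steps change the metric. Let $\tilde g$
be the resulting metric, and sum the inequalities. For the last statement take
$a=\sqrt{s(g)-f}$.
\end{proof}

\begin{corollary}[cf.\ \cite{K2}]
Let $(M,\omega)$ be a symplectic manifold of dimension at least $4$.
\begin{enumerate}
\item If a compatible metric $g$ has $s(g)<0$ on a closed set $S$, possibly
empty, then there is a compatible metric $\tilde g\ge\frac12g$ with
$\tilde g=g$ near $S$ and $s(\tilde g)<0$ on $M$.
\item There is a complete compatible metric of negative scalar curvature on
$M$.
\end{enumerate}
\end{corollary}

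\begin{proof}
(1) Choose a smooth function $\chi$ that vanishes near $S$ and equals $1$ on
$\{s(g)\ge0\}$. Then $a=\chi\sqrt{1+s(g)^2}$ satisfies $a^2>s(g)$ on $M$. Apply
Theorem~\ref{presc} with $\varepsilon=\min\{\frac12,\,a^2-s(g)\}$.

(2) By (1) it suffices to find a complete compatible metric, and we may assume
that $M$ is connected and noncompact. Take any compatible $g$ and a proper
smooth function $t\colon M\to[0,\infty)$. By Sard's theorem and properness,
there are disjoint compact intervals $I_k\subset t(M)$ of positive length that
consist of regular values and tend to infinity. Choose a smooth function
$\phi\ge1$ on $\mathbb R$, with $\phi-1$ supported in the interiors of the
$I_k$, such that $\int_{I_k}\phi\ge\max_{t^{-1}(I_k)}|dt|_g$. On
$t^{-1}(I_k)$, replace the forms $\theta_1,\theta_2$ dual to $\nu,J\nu$ by
$\phi(t)\theta_1$ and $\theta_2/\phi(t)$. The new metric is compatible, and
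every curve crossing $t^{-1}(I_k)$ has length at least $1$. So the new metric
is complete.
\end{proof}

The Riemannian analogue of the last result is due to Lohkamp \cite{L92}. We use
a theorem of Palais \cite{P}: a nonempty open subset of a Fr\'echet space is
contractible if every continuous map into it from a sphere $S^j$, $j\ge0$, is
null-homotopic.

\begin{theorem}\label{contr}
Let $(M,\omega)$ be a closed symplectic manifold of dimension at least $4$. The
space $\mathcal N$ of compatible metrics of negative scalar curvature, with the
$C^\infty$ topology, is contractible.
\end{theorem}

\begin{proof}
Fix a compatible metric $g$, with almost complex structure $J$. Let $V$ be the
Fr\'echet space of smooth $g$-symmetric endomorphisms of $TM$ that anticommute
with $J$. The standard parametrization $h\mapsto g(e^h\cdot,\cdot)$ identifies
$V$ with the space of all compatible metrics \cite{B}. So $\mathcal N$ is an
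open subset of $V$, and it is nonempty by Theorem~\ref{main}.

Consider a continuous map $S^j\to\mathcal N$. Since $V$ is locally convex, a
fine smooth partition of unity $(\phi_i)$ on $S^j$ makes it homotopic in
$\mathcal N$ to a finite sum $z\mapsto\sum\phi_i(z)h_i$ with $h_i\in V$. Extend
the $\phi_i$ smoothly to the closed disc $D$ bounded by $S^j$. This gives a
smooth family $(g_z)_{z\in D}$ of compatible metrics. The compact set
$\{z:g_z\notin\mathcal N\}$ misses $\partial D$. Choose a smooth function $c$
on $D$ that vanishes on $\partial D$ and equals a large constant on this set.
Then $s(g_z)-c(z)^2\le-\delta$ on $D\times M$ for some $\delta>0$.

Choose coordinate balls $U_1,\dots,U_m$ and $\rho_k\in C_c^\infty(U_k)$ with
$\sum\rho_k^2=1$. For $k=1,\dots,m$ in turn, apply \eqref{metric} to the whole
family, with $a=c(z)\rho_k$. The frame $(e_i)$ can be chosen to depend smoothly
on $z$, because $D\times U_k$ is contractible. The estimates in the Lemma are
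uniform on the compact set $D\times\supp\rho_k$. So at each step a single
$\lambda$ makes the error in scalar curvature less than $\delta/m$ for all $z$.
The final family lies in $\mathcal N$. It is unchanged on $\partial D$, where
$a=0$. Thus the given map is null-homotopic.
\end{proof}

\end{document}
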